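\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{subsection}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{alem}{Lemma}[section]
\newcommand\B{{\mathcal B}}
\newcommand\Co{{\mathcal C}}
\newcommand\Lp{{\mathcal L}}
\newcommand\Sy{{\mathcal S}}
\newcommand\R{{\mathbb R}}
\newcommand\To{{\mathbb T}}
\newcommand\vf{\varphi}
\newcommand\ve{\varepsilon}
\newcommand\dist{\operatorname{dist}}
\newcommand\osc{\operatorname{osc}}
\newcommand\tr{\operatorname{tr}}

\begin{document}

\title[Anosov maps with a Sobolev derivative]{Ruelle-Perron-Frobenius spectrum for Anosov maps with a Sobolev derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a spectral gap for the transfer operator of Anosov diffeomorphisms of $\To^d$ below the class $\Co^{1+\alpha}$. The derivative is continuous, with an arbitrary modulus of continuity, and has $s$ derivatives in $L^p$, where $sp$ is at least the stable dimension. In dimension two a continuous derivative of bounded variation is enough. For volume preserving maps any $s>0$ is enough. The operator acts on an anisotropic Banach space defined by atoms. As a consequence there is an exponentially mixing physical measure whose basin has full volume. Examples with one unstable direction show, in every dimension, that the threshold for $sp$ cannot be lowered.
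\end{abstract}
\maketitle

\section{Introduction}

This paper asks how much smoothness an Anosov diffeomorphism $T$ needs for its transfer operator to have a spectral gap. Blank, Keller and Liverani \cite{BKL} obtained quasicompactness on an anisotropic Banach space for $T$ of class $\Co^3$, with complete proofs on the torus. They pointed to the smoothness of the Jacobian as an assumption that they could not remove. Later work has lowered the requirement to $\Co^{1+\alpha}$. However, all versions of the theorem known to us assume that $DT$ is H\"older continuous, at least piecewise. In one-dimensional dynamics this is not needed, since a derivative of bounded variation suffices \cite{HK,Ry}.

We replace H\"older continuity by H\"older continuity in the mean. Let $T$ be a $\Co^1$ Anosov diffeomorphism of $\To^d$ with stable dimension $d_s$, and suppose that
$\|DT(\cdot+h)-DT\|_{L^p}\le C|h|^s$.
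This forces $DT$ to be H\"older only when $sp>d$. Our results are the following.
\begin{enumerate}
\item[(1)] If $sp\ge d_s$, the transfer operator is quasicompact on a Banach space of generalised functions that contains $\Co^1$. The same holds for every $s>0$ if $T$ preserves volume, or is sufficiently $\Co^1$-close to an Anosov map that does.
\item[(2)] Under the same assumptions there is a spectral gap. Lebesgue almost every orbit is distributed according to one and the same measure, and this measure mixes exponentially.
\item[(3)] Whenever $sp<d-1$, there is a map with $d_s=d-1$ for which (2) is false.
\end{enumerate}
Thus $\Co^1\cap W^{2,p}$ is enough for $p\ge d_s$, and in general not for $p<d_s$.

For these maps neither bounded distortion nor the absolute continuity of the foliations is available beforehand, and we use neither. We translate an orbit slightly at one moment and shadow the result by a true orbit. This gives a change of variables with an explicit Jacobian. Continuity of $DT$ bounds the Jacobian subexponentially, which is enough to show that the images of a small ball cannot concentrate on sets of dimension $d-sp$. Away from such a set $DT$ behaves like a H\"older function, so the Jacobian is in fact close to $1$ in the mean. It follows that a bump of width $2^{-k}$ evolves, in a time proportional to $k$, into bumps of width $2^{-k/2}$ and two small errors. The Banach space is built around this fact.

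The closest earlier results are those of Gou\"ezel and Liverani \cite{GL1,GL2} and of Baladi and Tsujii \cite{BT1,BT2}. Together they cover $\Co^r$ maps for all $r>1$, on any compact manifold, with explicit bounds on the essential spectral radius. The piecewise theories \cite{DL,BG} keep H\"older continuity of $DT$ on each piece. Below $\Co^{1+\alpha}$, SRB measures have been constructed under a Dini condition \cite{Bou,DGT}, which is not a spectral result and which our maps need not satisfy. Bru\'e, Colombo and Johansson \cite{BCJ} proved Pesin's entropy formula for a class of conservative maps that includes flows of incompressible $W^{1+\theta,1}$ vector fields.

Several of our tools are borrowed. That Sobolev functions are H\"older off small sets is classical, see \cite{Ha} and its dynamical use in \cite{BCJ}. Atomic decompositions were applied to transfer operators of expanding maps by Arbieto and Smania \cite{AS}, and to interval maps with Besov Jacobians in \cite{Sm}. Our weak norm is a variant of the one in \cite{BKL}. Moving mass along stable leaves is the idea of the coupling method \cite{BrL,BK}, and weighting a function by its age is familiar from towers \cite{Yo}. The examples start from Bowen's horseshoe of positive measure \cite{Bo}, which Robinson and Young \cite{RY} placed in a $\Co^1$ Anosov map.
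\medskip

\noindent\textbf{Outline of the work.}\quad
Section \ref{s:spaces} defines the maps and the Banach space. Section \ref{s:qc} states the basic decomposition and derives quasicompactness from it. Sections \ref{s:gap} and \ref{s:sharp} state results (2) and (3). The remaining proofs are in section \ref{s:proofs}, and the appendix contains the linear estimates that they use.
\medskip

\noindent\textbf{Open questions.}\quad
We treat only the torus, although we expect the method to work on other manifolds. Our bound on the essential spectral radius is not optimised, and for smooth maps it is much weaker than that of \cite{BT2}. We do not prove that the physical measure has absolutely continuous conditional measures on unstable leaves, nor do we study the stability of the spectrum. Finally, we show that the threshold is sharp only for one unstable direction.

\section{Statements and results}

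\subsection{The maps and the Banach space}\label{s:spaces}

We write $|\cdot|$ for the maximum norm on $\R^d$, and for the induced operator norm and distance on $\To^d$. Thus the balls $B(x,r)$ are cubes. Lebesgue measure is denoted by $m$.

Let $T:\To^d\to\To^d$ be a $\Co^1$ Anosov diffeomorphism whose splitting $E^s\oplus E^u$ has dimensions $d_s$ and $d_u$. Fix $\lambda_0\in(0,1)$ and $\chi\ge0$ such that, for $n\ge0$,
\[
\big|DT^n|_{E^s}\big|+\big|DT^{-n}|_{E^u}\big|\le C\lambda_0^n,\qquad |\det DT^{-n}|\le Ce^{\chi n}.
\]
We assume that, for some $s\in(0,1]$ and $p\in[1,\infty)$,
\begin{equation}\label{eq:R}
\|DT(\cdot+h)-DT\|_{L^p}\le C|h|^s\qquad\text{for all }h,
\end{equation}
and that one of the following conditions holds:
\begin{equation}\label{eq:H}
\text{(a)}\quad sp\ge d_s,\qquad\qquad\text{(b)}\quad sp>\chi/|\log\lambda_0| .
\end{equation}

\begin{rem}\rm
Condition \eqref{eq:R} holds if $DT\in W^{s,p}$. It holds with $s=p=1$ if $DT$ has bounded variation. A $\Co^{1+\alpha}$ map satisfies \eqref{eq:R} and (a) with $s=\alpha$ and $p$ large. If $T$ preserves a density that is bounded above and below, then $\chi=0$ and (b) is automatic. For given $s$ and $p$, condition (b) is $\Co^1$-open.

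For an example, compose a hyperbolic automorphism of $\To^2$ with $(x_1,x_2)\mapsto(x_1+g(x_1),x_2)$, where $g'$ is small, continuous and of bounded variation. Then (a) holds, although the modulus of continuity of $g'$ may be arbitrarily bad.
\end{rem}

After decreasing $s$ we may assume that $sp\le d_s$. We fix $\lambda\in(\lambda_0,1)$, and in case (b) we take it so close to $\lambda_0$ that $sp>\chi/|\log\lambda|$.

The transfer operator acts on the dual $(\Co^1)^*$ of the complex space $\Co^1(\To^d)$ by $\langle\Lp u,\vf\rangle=\langle u,\vf\circ T\rangle$. An integrable function $f$ is identified with the measure $f\,dm$. To measure regularity in the stable direction, put
\[
\varrho(x,y):=\sup_{j\ge0}\lambda^{-j}|T^jx-T^jy|\in[0,\infty],\qquad
H(\vf):=\sup_{x\ne y}\frac{|\vf(x)-\vf(y)|}{\varrho(x,y)} .
\]
Then $H(\vf)$ is at most the Lipschitz constant of $\vf$, and $H(\vf\circ T)\le\lambda H(\vf)$. For $u\in(\Co^1)^*$ define, with suprema over $\vf\in\Co^1$,
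\[
\|u\|_w:=\sup_{|\vf|_\infty\le1,\ H(\vf)\le1}|\langle u,\vf\rangle|,\qquad
\|u\|_*:=\sup_{H(\vf)\le1}|\langle u,\vf\rangle| .
\]
Both quantities may be infinite. They satisfy
\begin{equation}\label{eq:weak}
\|u\|_w\le\|u\|_*,\qquad \|\Lp u\|_w\le\|u\|_w,\qquad \|\Lp u\|_*\le\lambda\|u\|_* .
\end{equation}

A \emph{bump of level $k$} is a function $f\in\Co^1$ supported in a ball of radius $2^{-k}$, with $|f|_\infty\le2^{dk}$ and Lipschitz constant at most $2^{(d+1)k}$. The space depends on two integers $A,K$ and on a number $c\in(0,1]$, all chosen below. We set $\sigma:=2^{-c/(4A)}<1$.

\begin{defin}\rm
An \emph{atom} is an element of $(\Co^1)^*$ of one of two kinds:
\begin{enumerate}[(I)]
\item $2^{-ck}\sigma^{-j}\Lp^jf$, where $k\ge K$, $0\le j<Ak$, and $f$ is a bump of level $k$;
\item any $u$ with $\|u\|_*\le1$.
\end{enumerate}
The space $\B$ consists of all sums $u=\sum_i t_ia_i$ with atoms $a_i$ and $\sum|t_i|<\infty$. The norm $\|u\|$ is the infimum of $\sum|t_i|$ over all such representations.
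\end{defin}

Every atom has weak norm at most $2^d$. Hence the sums converge in $(\Co^1)^*$ and $\|u\|_w\le2^d\|u\|$. As a quotient of an $\ell^1$ space by a closed subspace, $\B$ is a Banach space. A partition of unity at scale $2^{-K}$ shows that $\Co^1\subset\B\subset(\Co^1)^*$, with continuous injections.

Fix a smooth even probability density $q$ on $\R^d$, supported in $B(0,\frac12)$ and bounded away from zero on $B(0,\frac14)$. Let $q_k(x):=2^{dk}q(2^kx)$ and $Q_kg:=q_k*g$. If $g$ is supported in a dyadic cube of side $2^{-k}$, then $Q_kg$ is $C\|g\|_1$ times a bump of level $k$. Therefore, for all $g\in L^1$,
\begin{equation}\label{eq:Qk}
\|\Lp^jQ_kg\|\le C2^{ck}\|g\|_1\qquad(k\ge K,\ 0\le j<Ak),
\end{equation}
where $C$ depends only on $q$.

\subsection{Quasicompactness of the transfer operator}\label{s:qc}

The following decomposition plays the part of the Lasota-Yorke inequality. It does not involve $c$ or $K$, and it is proved in section \ref{s:dec}.

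\begin{prop}\label{prop:dec}
Assume \eqref{eq:R} and \eqref{eq:H}. There are integers $A,k_0$, with $\lambda^{A/2}\le\frac14$, and constants $c_0,C>0$ with the following property. Let $f$ be a bump of level $k\ge k_0$, and put $n:=Ak$ and $k':=\lceil k/2\rceil$. Then
\[
\Lp^nf=Q_{k'}\Lp^nf+\Lp^ne+u,
\]
where $\|u\|_*\le C2^{-k'}$, $\|e\|_1\le C2^{-c_0k}$, and $\|e-Q_ie\|_1\le C2^{-c_0i}$ for all $i\ge1$.
\end{prop}

From now on $A$ is this integer. We fix $c\le\min\{1,c_0/2\}$ so small that $\sigma\ge\lambda$.

\begin{Thm}\label{thm:qc}
Let $T$ be a $\Co^1$ Anosov diffeomorphism of $\To^d$ satisfying \eqref{eq:R} and \eqref{eq:H}. If $K$ is large enough, then $\Lp$ is bounded on $\B$, and its essential spectral radius is at most $\sigma<1$.
\end{Thm}

\begin{proof}
Let $\B_1$ be the closed unit ball of $\B$. We look for a compact absolutely convex set $\mathcal K\subset\B$ such that $\Lp a\in\sigma\B_1+\mathcal K$ for every atom $a$.

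For atoms of kind (II) we have $\Lp a\in\sigma\B_1$ by \eqref{eq:weak}. For atoms of kind (I) with $j<Ak-1$, the element $\sigma^{-1}\Lp a$ is again an atom. In the remaining case $j=n-1$, where $n=Ak$, we have $\sigma^{-n}=2^{ck/4}$. So, if $K\ge k_0$,
\[
\Lp a=\sigma\,2^{-3ck/4}\big(Q_{k'}\Lp^nf+\Lp^ne+u\big).
\]
Since convolutions commute,
\[
e=Q_{k+1}^2e+\sum_{i>k}(Q_{i+1}+Q_i)(Q_{i+1}-Q_i)e\qquad\text{in }L^1 .
\]
As $n<Ai$ for $i>k$, estimate \eqref{eq:Qk} gives
\[
\|\Lp^ne\|\le C2^{ck}\|e\|_1+C\sum_{i>k}2^{(c-c_0)i}\le C .
\]
Also $\|u\|\le\|u\|_*\le C$. If $k'\ge K$, then $\|Q_{k'}\Lp^nf\|\le C2^{ck/2}$ by \eqref{eq:Qk}, and so $\|\Lp a\|\le\sigma C2^{-ck/4}$. None of these constants depends on $K$, so this is at most $\sigma$ when $K$ is large.

If $k'<K$, the terms with $e$ and $u$ obey the same bounds. The functions $Q_{k'}\Lp^nf$ that occur in this case form a bounded set in $\Co^2$. This set is relatively compact in $\Co^1$, hence in $\B$. We take for $\mathcal K$ its closed absolutely convex hull.

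Summing over atoms, we see that $\Lp$ is bounded and that $\Lp\B_1\subset\sigma\B_1+\mathcal K$. By induction, $\Lp^j\B_1$ lies in $\sigma^j\B_1$ plus a compact set, so it is covered by finitely many balls of radius $2\sigma^j$. Nussbaum's formula \cite{Nu} says that the essential spectral radius is the exponential rate of these covering radii. It is used in the same way in \cite{He,BKL}.
\end{proof}

In particular, for $f,\vf\in\Co^1$ the series $\sum_nz^{-n}\int f\cdot\vf\circ T^n\,dm$ continues meromorphically to $|z|>\sigma$. Its poles do not depend on the way in which $\B$ was built.

\subsection{Peripheral spectrum and physical measure}\label{s:gap}

\begin{Thm}\label{thm:gap}
In the situation of Theorem \ref{thm:qc} there are a $T$-invariant probability measure $\mu\in\B$ and constants $C>0$, $\theta<1$ such that
\begin{equation}\label{eq:gap}
\|\Lp^nu-\langle u,1\rangle\mu\|\le C\theta^n\|u\|\qquad(u\in\B,\ n\ge0).
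\end{equation}
Moreover:
\begin{enumerate}[a)]
\item For $m$-almost every $x$, the measures $\frac1n\sum_{j<n}\delta_{T^jx}$ converge weakly to $\mu$.
\item For H\"older continuous $\vf$ and $\psi$, the correlations $\int\psi\cdot\vf\circ T^n\,d\mu-\int\psi\,d\mu\int\vf\,d\mu$ tend to zero exponentially fast.
\end{enumerate}
\end{Thm}

If $T$ preserves $m$, then $\mu=m$. So a volume preserving $\Co^1$ Anosov diffeomorphism of $\To^d$ mixes exponentially as soon as $DT\in W^{s,1}$ for some $s>0$.

\subsection{Sharpness of the threshold}\label{s:sharp}

\begin{Thm}\label{thm:sharp}
Let $d\ge2$, $s\in(0,1]$ and $p\in[1,\infty)$ satisfy $sp<d-1$. There is a $\Co^1$ Anosov diffeomorphism of $\To^d$ with $d_s=d-1$ that satisfies \eqref{eq:R} and has the following property. There are two disjoint compact sets, each of which contains the whole forward orbit of a set of positive Lebesgue measure.
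\end{Thm}

For this map, \eqref{eq:gap} fails on every Banach space that contains $\Co^\infty$ and is continuously embedded in the distributions. Otherwise $\Lp^nf$ would converge weakly to $\mu\int f\,dm$ for smooth $f$, and by density for all $f\in L^1$. Then the probability measure $\mu$ would be supported in both compact sets.

\section{Proofs}\label{s:proofs}

The letter $C$ denotes constants that do not depend on levels, times, points or kicks. An estimate containing $C_\ve$ or $c_\ve>0$ holds for every $\ve>0$. We write $\omega$ for the modulus of continuity of $DT$.

\subsection{Proofs: Shadowing as a change of variables}

Let $\Pi^s,\Pi^u$ be the projections of the invariant splitting, and let $\delta_0$ be as in Lemma \ref{lem:lin}. Choose a smooth field of projections $P^s$ with $|P^s-\Pi^s|\le\delta_0/4$, and put $P^u:=\mathrm{Id}-P^s$. We use two further small constants, chosen in the order $\delta_0\gg\delta_2\gg\delta_1$.

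A \emph{kick sequence} is a sequence $v=(v_j)_{j\ge1}$ in $\R^d$ with $|v_j|\le2\delta_1$ and at most two nonzero terms. Its orbits are defined by $X_v^0x:=x$ and $X_v^jx:=T(X_v^{j-1}x)+v_j$.

\begin{lem}\label{lem:shadow}
Let $v,v'$ be kick sequences and let $N\ge0$ (the \emph{horizon}). For each $y$ there is a unique point $x=\Psi(y)$ such that $y_j:=X_v^jy$, $x_j:=X_{v'}^jx$ and $\xi_j:=x_j-y_j$ satisfy
\[
|\xi_j|\le\delta_2\quad(0\le j\le N),\qquad P^s(y_0)\xi_0=0,\qquad P^u(y_N)\xi_N=0 .
\]
The map $\Psi$ is a $\Co^1$ diffeomorphism of $\To^d$. It depends continuously on the kicks, together with $J\Psi:=|\det D\Psi|$. Furthermore,
\begin{align}
|\xi_j|&\le C\sum_{i\le N}\lambda^{|i-j|}|v_i-v_i'|,\label{eq:xi}\\
|\log J\Psi|&\le\ve N+C_\ve .\label{eq:subexp}
\end{align}
Finally $|D\Psi|\le e^{C(N+1)}$, and for a second point $\tilde y$ with orbits $\tilde y_j,\tilde x_j$,
\begin{equation}\label{eq:Jreg}
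|J\Psi(y)-J\Psi(\tilde y)|\le e^{C(N+1)}\Big(|y-\tilde y|+\sum_{j<N}\big(|DT(y_j)-DT(\tilde y_j)|+|DT(x_j)-DT(\tilde x_j)|\big)\Big).
\end{equation}
\end{lem}

\begin{proof}
The equations for $\xi$ are
\[
\xi_{j+1}-DT(y_j)\xi_j=\big[T(y_j+\xi_j)-T(y_j)-DT(y_j)\xi_j\big]+v'_{j+1}-v_{j+1},
\]
together with the two boundary conditions. For $|\xi_j|\le\delta_2$, the bracket has Lipschitz constant at most $\omega(\delta_2)$. Inverting the left hand side by Lemma \ref{lem:lin}, we obtain a contraction from the ball $\max|\xi_j|\le\delta_2$ into the ball of half that radius. This gives existence and uniqueness. The solution satisfies the linear system with matrices $\int_0^1DT(y_j+t\xi_j)\,dt$ and sources $v'_{j+1}-v_{j+1}$, so Lemma \ref{lem:lin} gives \eqref{eq:xi}.

The derivative of the boundary conditions with respect to $x$ is
\[
\mathbf M:=\big(P^s(y_0),\ P^u(y_N)DX_{v'}^N(x)\big):\R^d\to\operatorname{im}P^s(y_0)\times\operatorname{im}P^u(y_N).
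\]
By Lemma \ref{lem:lin} it is invertible, with $|w|\le C|\mathbf Mw|$. The implicit function theorem shows that $\Psi(y)$ is $\Co^1$ in $y$ and in the kicks. Differentiation gives $\mathbf M\,D\Psi=\mathbf N$, where
\begin{gather*}
\mathbf N:=\big(P^s(y_0)+R^-,\ (P^u(y_N)+R^+)DX_v^N(y)\big),\\
R^-w:=-P^s(y_0)\big(DP^s(y_0)w\big)\xi_0,\qquad R^+w:=-P^u(y_N)\big(DP^u(y_N)w\big)\xi_N .
\end{gather*}

For points $z_j$ within $\delta_2$ of $y_j$, let $\Delta_N(z;R^-,R^+)$ be the determinant $\Delta$ of the appendix for the matrices $DT(z_j)$ and the boundary maps $P^s(y_0)+R^-$ and $P^u(y_N)+R^+$. Then
\begin{equation}\label{eq:J}
J\Psi(y)=\frac{\Delta_N(y;R^-,R^+)}{\Delta_N(x;0,0)}>0 .
\end{equation}
So $\Psi$ is a local diffeomorphism, hence a covering map. It is homotopic to the identity, so it is a diffeomorphism.

By Lemma \ref{lem:det}a, $|\log J\Psi|\le C+C\sum_{j<N}\omega(|\xi_j|)$. There are at most four kicks. By \eqref{eq:xi}, all but boundedly many terms of the sum are smaller than any given positive number. This proves \eqref{eq:subexp}.

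Now regard $\mathbf M$ and $\mathbf N$ as $2d\times d$ matrices. Their norms are at most $e^{C(N+1)}$, so the same is true of $D\Psi$. Hence $y_j$, $x_j$ and $\xi_j$ are $e^{C(N+1)}$-Lipschitz functions of $y$. Estimate \eqref{eq:Jreg} follows by telescoping the matrix products in
\[
\mathbf M(y)\big(D\Psi(\tilde y)-D\Psi(y)\big)=\mathbf N(\tilde y)-\mathbf N(y)-\big(\mathbf M(\tilde y)-\mathbf M(y)\big)D\Psi(\tilde y).\qedhere
\]
\end{proof}

\subsection{Proofs: Non-concentration and oscillation of the derivative}

The first lemma is the only place where \eqref{eq:H} is used. Its point is that the factor $2^{C_1k}$ disappears at late times.

\begin{lem}\label{lem:conc}
There are $D\in(d-sp,d]$ and $C_1>0$ with the following property. Let $k\ge1$ and $\nu:=2^{dk}m|_U$, where $U$ is a ball of radius at most $3\cdot2^{-k}$. Let $v$ have at most one nonzero term, of size at most $\delta_1$. Then, for every $j\ge0$ and every ball $W$ of radius $r\le1$,
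\[
\nu\{X_v^j\in W\}\le C_\ve e^{\ve j}r^D\cdot
\begin{cases}1&\text{if }j\ge C_1(k+|\log r|),\\ 2^{C_1k}&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
We may assume that $r$ is small. Let $\Lambda\ge2$ bound both the Lipschitz constant and the Jacobian of $T^{-1}$. Put
\begin{align*}
\text{in case (a):}&\quad \ell:=\Big\lfloor\frac{|\log r|}{2\log\Lambda}\Big\rfloor,
&D&:=\min\Big\{d-\frac12,\ d_u\Big(1+\frac{|\log\lambda|}{2\log\Lambda}\Big)\Big\},\\
\text{in case (b):}&\quad \ell:=\Big\lceil\frac{\log r}{\log\lambda}\Big\rceil,
&D&:=d-\frac{\chi}{|\log\lambda|}.
\end{align*}
In case (a) we have $D>d_u\ge d-sp$. In case (b) we have $D>d-sp$ by the choice of $\lambda$.

Let $i_0:=\lceil C_2k\rceil$. Here $C_2$ is so large that, by \eqref{eq:xi}, changing one kick at a time $i\ge i_0$ gives $|\xi_0|\le2^{-k}$. Let $U'$ be the ball $U$ with its radius increased by $2^{-k}$.

Suppose first that $j<\ell+i_0$. The Jacobian of $(X_v^j)^{-1}$ is at most $\Lambda^j$, and also at most $Ce^{\chi j}$. The first bound in case (a), and the second in case (b), give $\nu\{X_v^j\in W\}\le C2^{Ck}r^D$.

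It remains to prove the bound $C_\ve e^{\ve j}r^D$ when $i:=j-\ell\ge i_0$. For $w\in B(0,\delta_1)$, let $v^w$ be the sequence $v$ with $w$ added to its $i$-th term.

\emph{Case (b).} Apply Lemma \ref{lem:shadow} to $v$ and $v^w$ with horizon $j$. Then $|\xi_j|\le C\lambda^\ell\le Cr$. Let $W'$ be the ball concentric with $W$ of radius $(C+1)r$. By \eqref{eq:subexp},
\[
\nu\{X_v^j\in W\}\le C_\ve e^{\ve j}2^{dk}\,m\{x\in U':X_{v^w}^jx\in W'\}.
\]
We average over $w$. For fixed $x$, the point $X_{v^w}^ix=X_v^ix+w$ is uniformly distributed on a ball of radius $\delta_1$. The preimage of $W'$ under the last $\ell$ steps has measure at most $Ce^{\chi\ell}r^d\le Cr^D$. Since $2^{dk}m(U')\le C$, the claim follows.

\emph{Case (a).} Let $\Psi_w$ be the map of Lemma \ref{lem:shadow} for $v$ and $v^w$ with horizon $i$. The substitution $x=\Psi_w(y)$ gives
\[
\nu\{X_v^j\in W\}\le C_\ve e^{\ve j}2^{dk}\,m\{y\in U':X_v^j\Psi_w(y)\in W\}.
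\]
Fix $y$. Suppose that $x=\Psi_w(y)$ and $x'=\Psi_{w'}(y)$ are both mapped into $W$ by $X_v^j$, and put $\zeta_t:=X_v^tx-X_v^tx'$. For $t\le i$ we have $|\zeta_t|\le2\delta_2+2\delta_1$. For $i\le t\le j$ we have $|\zeta_t|\le2\Lambda^\ell r\le2r^{1/2}$.

Thus $\zeta$ solves a homogeneous system to which Lemma \ref{lem:lin} applies, along the orbit $X_v^tx$, with $P^s(y)\zeta_0=0$ and $|\zeta_j|\le2r$. Therefore $|\zeta_i|\le C\lambda^\ell r$. The boundary conditions at time $i$ give
\[
P^u(y_i)(w-w')=-P^u(y_i)\zeta_i .
\]
So all such $w$ lie within $C\lambda^\ell r$ of an affine subspace of codimension $d_u$. They form a set of measure at most $C(\lambda^\ell r)^{d_u}\le Cr^D$. Averaging over $w$ finishes the proof.
\end{proof}

We fix $D'\in(d-sp,D)$. The next lemma is the only place where \eqref{eq:R} is used.

\begin{lem}\label{lem:osc}
There is $b\in(0,1)$ with the following property. Let $\nu$ be a measure of total mass at most $\Theta$, and let $x,x'$ be measurable maps into $\To^d$ with $|x-x'|\le r\le1$. Suppose that $\nu\{x\in W\}$ and $\nu\{x'\in W\}$ are at most $\Theta\rho^{D'}$ for all balls $W$ of radius $\rho\le r$. Then
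\[
\int|DT(x)-DT(x')|\,d\nu\le C\Theta r^b .
\]
\end{lem}

\begin{proof}
Choose $\alpha>0$ such that $\kappa:=d-sp+\alpha p<D'$. For a dyadic cube $I$ of side $2^{-l}$, let $\osc(I)$ be the mean of $|DT(z)-DT(z')|$ over all $z,z'$ in the concentric cube $3I$. By Jensen's inequality and \eqref{eq:R},
\[
\sum_I\osc(I)^p\le C2^{2dl}\int_{|h|\le3\cdot2^{-l}}\|DT(\cdot+h)-DT\|_{L^p}^p\,dh\le C2^{(d-sp)l}.
\]
Call $I$ \emph{bad} if $\osc(I)>2^{-\alpha l}$. There are at most $C2^{\kappa l}$ bad cubes of side $2^{-l}$.

Let $2^{-i-1}<r\le2^{-i}$, and let $G$ be the union of the bad cubes of all sides $2^{-l}$ with $l\ge i$. By assumption,
\[
\nu\{x\in G\}+\nu\{x'\in G\}\le C\Theta\sum_{l\ge i}2^{(\kappa-D')l}\le C\Theta r^{D'-\kappa}.
\]

Now let $z\notin G$, and let $I_l(z)$ be the dyadic cube of side $2^{-l}$ that contains $z$. For $l\ge i$, the means of $DT$ over $I_l(z)$ and $I_{l+1}(z)$ differ by at most $C2^{-\alpha l}$. These means converge to $DT(z)$, because $DT$ is continuous. If also $z'\notin G$ and $|z-z'|\le r$, then $I_i(z')\subset3I_i(z)$. So the means over $I_i(z)$ and $I_i(z')$ differ by at most $C2^{-\alpha i}$. Hence $|DT(z)-DT(z')|\le Cr^\alpha$. Since $DT$ is bounded, the lemma holds with $b:=\min\{\alpha,D'-\kappa,\frac12\}$.
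\end{proof}

\subsection{Proofs: The basic decomposition}\label{s:dec}

\begin{proof}[\bf Proof of Proposition \ref{prop:dec}]
We first choose $A$. Let $n=Ak$, and suppose that $\rho\le\lambda^{|j-n|}$ and $j<C_1(k+|\log\rho|)$. Then
\[
Ak\le j+|j-n|\le C_1k+\big(C_1+|\log\lambda|^{-1}\big)|\log\rho| .
\]
We take $A$ so large that this implies $2^{C_1k}\le\rho^{D'-D}$, and that $\lambda^{A/2}\le\frac14$. In the situation of Lemma \ref{lem:conc} we then have, for all $j$,
\begin{equation}\label{eq:conc2}
\nu\{X_v^j\in W\}\le C_\ve e^{\ve j}\rho^{D'}\quad\text{ if $W$ has radius }\rho\le\lambda^{|j-n|}.
\end{equation}

Let $f$ be a bump of level $k\ge k_0$, with $k_0$ large, and put $\delta:=2^{-k'}$. Fix $w\in B(0,\delta)$. For $N\ge n-1$, let $\Psi_N$ be the map of Lemma \ref{lem:shadow} with horizon $N$, where $v=0$ and $v'$ is the single kick $w$ at time $n$. Thus $y_j=T^jy$. We write $x_j^N$ for the kicked orbit of $\Psi_N(y)$, and we put
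\[
g_N:=(f\circ\Psi_N)\,J\Psi_N .
\]
Note that $\Psi_{n-1}=\mathrm{Id}$, so $g_{n-1}=f$. By \eqref{eq:xi},
\begin{equation}\label{eq:d1}
|x_j^N-y_j|\le C\delta\lambda^{|j-n|}\qquad(j\le N).
\end{equation}
The difference $x_j^N-x_j^{N+1}$ solves a homogeneous linear system on $[0,N]$, and it is annihilated by $P^s(y_0)$ at time $0$. Lemma \ref{lem:lin} and \eqref{eq:d1} at $j=N$ give
\begin{equation}\label{eq:d2}
|x_j^N-x_j^{N+1}|\le C\delta\lambda^{N-n}\lambda^{N-j}\qquad(j\le N).
\end{equation}
For $k_0$ large, the right hand sides of \eqref{eq:d1} and \eqref{eq:d2} are at most $\lambda^{|j-n|}$. In particular $|\Psi_N(y)-y|\le2^{-k}$. So all the $g_N$ are supported in one ball $U$ of radius $2\cdot2^{-k}$. Let $\nu:=2^{dk}m|_U$.
\smallskip

\emph{Step 1: changing the horizon.}
We compare formula \eqref{eq:J} for the horizons $N$ and $N+1$. Using Lemma \ref{lem:det}a, we replace both terms $R^+$ by $0$. In the formula for $N+1$ we also replace $R^-$ and the orbit $x^{N+1}$ by their counterparts for $N$. The changes of $R^\pm$ cost at most $C\delta\lambda^{N-n}$. Lemma \ref{lem:det}b applies to what remains, and $\lambda^N|R^-|\le C\delta\lambda^{N-n}$. We obtain
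\begin{equation}\label{eq:logJ}
\begin{split}
\Big|\log\frac{J\Psi_{N+1}}{J\Psi_N}\Big|\le C\delta\lambda^{N-n}
&+C\sum_{j\le N}|DT(x_j^N)-DT(x_j^{N+1})|\\
&+C\sum_{j\le N}\lambda^{N-j}|DT(x_j^N)-DT(y_j)| .
\end{split}
\end{equation}

We integrate this against $\nu$. By \eqref{eq:subexp}, the images of $\nu$ under $\Psi_N$ and $\Psi_{N+1}$ are at most $C_\ve e^{\ve N}2^{dk}m$, and they are supported in a ball of radius $3\cdot2^{-k}$. By \eqref{eq:conc2}, Lemma \ref{lem:osc} therefore applies to each term of the two sums, with $\Theta=C_\ve e^{2\ve N}$ and with $r$ given by \eqref{eq:d2} or \eqref{eq:d1}. Since $|j-n|\ge(N-n)-(N-j)$ and $b<1$,
\[
\sum_{j\le N}\big(\delta\lambda^{N-n}\lambda^{N-j}\big)^b+\sum_{j\le N}\lambda^{N-j}\big(\delta\lambda^{|j-n|}\big)^b\le C\big(\delta\lambda^{N-n}\big)^b .
\]
On the other hand, the bounds on $f$ and \eqref{eq:subexp} give, on $U$,
\[
|g_{N+1}-g_N|\le C_\ve e^{\ve N}2^{dk}\Big(2^k|x_0^N-x_0^{N+1}|+\Big|\log\frac{J\Psi_{N+1}}{J\Psi_N}\Big|\Big).
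\]
Here $2^k|x_0^N-x_0^{N+1}|\le C\delta\lambda^{N-n}$ by \eqref{eq:d2}. Altogether,
\[
\|g_{N+1}-g_N\|_1\le C_\ve e^{3\ve N}(\delta\lambda^{N-n})^b .
\]
Now $\delta\le2^{-n/(2A)}$, so $\delta\lambda^{N-n}\le C2^{-\gamma N}$ with $\gamma:=\min\{\frac1{2A},\log_2\lambda^{-1}\}$. We choose $\ve$ small compared with $b\gamma$, and put $\beta:=b\gamma/2$. Then $g_N$ converges in $L^1$ to a function $g_\infty$, and
\begin{equation}\label{eq:conv}
\|g_\infty-g_N\|_1\le C2^{-\beta N}\qquad(N\ge n-1).
\end{equation}
In particular $e_w:=f-g_\infty$ satisfies $\|e_w\|_1\le C2^{-\beta n}$.
\smallskip

\emph{Step 2: regularity of the error.}
Let $N\ge n$. As functions of $y$, the points $y_j$ and $x_j^N$ with $j\le N$ are $e^{CN}$-Lipschitz, and they carry $m$ to measures bounded by $e^{CN}m$. We integrate \eqref{eq:Jreg} with $\tilde y=y+h$, using Lemma \ref{lem:osc} with the measure $m$. Since $k\le N$, the bounds on $f$ are also at most $e^{CN}$. This gives
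\[
\|g_N(\cdot+h)-g_N\|_1\le e^{CN}|h|^b .
\]
(If $e^{CN}|h|>1$, so that the lemma does not apply, this bound is trivial.) The same bound holds for $f$. Together with \eqref{eq:conv},
\[
\|e_w-Q_ie_w\|_1\le C2^{-\beta N}+e^{CN}2^{-bi}\qquad(N\ge n).
\]
Choose $c_1>0$ so small that $e^{Cc_1}\le2^{b/2}$. If $c_1i\ge n$, take $N=\lfloor c_1i\rfloor$. Otherwise use $\|e_w-Q_ie_w\|_1\le2\|e_w\|_1\le C2^{-\beta c_1i}$. In both cases
\[
\|e_w-Q_ie_w\|_1\le C2^{-c_0i},\qquad c_0:=\min\{\beta c_1,\ b/2,\ \beta\}.
\]

\emph{Step 3: the stable displacement.}
For $\vf\in\Co^1$ and $N\ge n$, a change of variables gives
\[
\int\vf(T^nx+w)f(x)\,dx=\int\vf(x_n^N(y))\,g_N(y)\,dy .
\]
By \eqref{eq:d2}, each $x_j^N$ converges uniformly to a limit $x_j^\infty$ as $N\to\infty$. For $j\ge n$ we have $x_j^\infty=T^{j-n}x_n^\infty$, so \eqref{eq:d1} shows that $\varrho(x_n^\infty,T^ny)\le C\delta$. Also $\|g_\infty\|_1=\|f\|_1\le2^d$. Passing to the limit, we get
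\[
\Big|\int\vf(T^nx+w)f(x)\,dx-\langle\Lp^n(f-e_w),\vf\rangle\Big|\le C\delta H(\vf).
\]
The convergence in \eqref{eq:conv} is uniform in $w$, so $w\mapsto e_w$ is continuous into $L^1$. We integrate against $q_{k'}(w)\,dw$ and put $e:=\int e_w\,q_{k'}(w)\,dw$. The first integral becomes $\langle Q_{k'}\Lp^nf,\vf\rangle$. Thus $u:=\Lp^nf-Q_{k'}\Lp^nf-\Lp^ne$ satisfies $\|u\|_*\le C\delta$. The function $e$ inherits the bounds on $e_w$.
\end{proof}

\subsection{Proofs: Peripheral spectrum and physical measure}

Every Anosov diffeomorphism of a torus is topologically conjugate to a hyperbolic automorphism \cite{Fr,Ma}. (Structural stability reduces the $\Co^1$ case to the smooth one.) Hence $T$ is topologically mixing. We turn this into a lower bound.

\begin{lem}\label{lem:overlap}
Let $n=Ak$ and $k'=\lceil k/2\rceil$, with $k$ large. The probability densities
$F_z:=Q_{k'}\Lp^n\big(q_k(\cdot-z)\big)$, $z\in\To^d$,
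have a common nonnegative minorant of integral at least $c_\ve e^{-\ve k}$.
\end{lem}

\begin{proof}
By mixing and compactness there is $i_*$ such that $T^{i_*}$ maps every open ball of radius $\delta_1$ to a set that meets every other such ball. Let $v'$ consist of two independent kicks, uniformly distributed in $B(0,\delta_1)$, at the times $i_1:=\lfloor n/2\rfloor$ and $i_2:=i_1+i_*$. For fixed $x$, the density of $X_{v'}^{i_2}x$ at a point $a$ is a constant times
\[
m\{w:\ |w|<\delta_1,\ |T^{i_*}(T^{i_1}x+w)-a|<\delta_1\}.
\]
This is a positive and lower semicontinuous function of $(T^{i_1}x,a)$. So it is bounded below, uniformly in $k$, $x$ and $a$.

Apply Lemma \ref{lem:shadow} to $v=0$ and $v'$ with horizon $n$. Since $\lambda^{A/2}\le\frac14$, both $|\xi_0|$ and $|\xi_n|$ are at most $2^{-k-3}$ for large $k$. Since $q$ is bounded below on $B(0,\frac14)$, estimate \eqref{eq:subexp} gives
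\begin{align*}
F_z(a)&=\int q_{k'}(a-T^ny)\,q_k(y-z)\,dy\\
&\ge c_\ve e^{-\ve n}2^{d(k+k')}\,m\{x\in B(z,2^{-k-3}):X_{v'}^nx\in B(a,2^{-k'-3})\}.
\end{align*}
Averaging over the kicks, we find
\[
F_z(a)\ge c_\ve e^{-\ve n}2^{dk'}m\big(T^{i_2-n}B(a,2^{-k'-3})\big).
\]
The right hand side does not depend on $z$, and its integral over $a$ is $4^{-d}c_\ve e^{-\ve n}$. As $\ve$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:gap}]
On $\B$ the quantity $\|\cdot\|_w$ is a norm, and $\Lp$ does not increase it. All norms on a finite dimensional space are equivalent. So, by Theorem \ref{thm:qc}, the spectral radius is at most $1$, and the spectrum on the unit circle consists of finitely many semisimple eigenvalues of finite multiplicity. Let $\Pi$ be the corresponding spectral projector.

Let $\Omega\in\B^*$ be nonzero, with $\Omega\circ\Lp=\eta\,\Omega$ and $|\eta|=1$. Then
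\[
|\Omega(u)|=|\Omega(\Lp^n\Pi u)|\le C\|\Lp^n\Pi u\|_w\le C\|\Lp^nu\|_w+o(1)\qquad(n\to\infty).
\]
By \eqref{eq:weak}, $\Omega$ vanishes on atoms of kind (II), and $|\Omega(u)|\le C\|u\|_1$ on $\B\cap L^1$. Hence there is $h\in L^\infty$ with $\Omega(u)=\int uh\,dm$ on $\B\cap L^1$. This function determines $\Omega$, and it satisfies $h\circ T=\eta h$.

We claim that $h$ is constant. Let $O$ be the diameter of the essential range of $h$, and let $O_k$ be the diameter of the range of $Q_kh$. Proposition \ref{prop:dec}, applied to a fixed multiple of $q_k(\cdot-z)$, gives
\[
\eta^nQ_kh(z)=\int hF_z\,dm+\mathcal O(2^{-c_0k})=\int Q_{k'}h\cdot\Lp^n\big(q_k(\cdot-z)\big)\,dm+\mathcal O(2^{-c_0k}).
\]
The second expression shows that $O_k\le O_{k'}+C2^{-c_0k}$. By Lebesgue's differentiation theorem, $O\le\liminf_iO_{2^ik}$. Summing, we get $O\le O_k+C2^{-c_0k}$. The first expression and Lemma \ref{lem:overlap} show that
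\[
O_k\le(1-c_\ve e^{-\ve k})O+C2^{-c_0k}.
\]
Together these give $O\le C_\ve e^{\ve k}2^{-c_0k}$ for all large $k$. Taking $\ve$ small, we get $O=0$.

Thus $\eta=1$, and $\Omega$ is a multiple of $u\mapsto\langle u,1\rangle$. This functional is indeed invariant. So $1$ is a simple eigenvalue and the only one on the unit circle, which proves \eqref{eq:gap} with $\mu=\lim\Lp^n1$. As a limit of probability measures, $\mu$ is a probability measure, and $\Lp\mu=\mu$.

For the remaining statements, let $\vf,\psi$ have $\Co^1$ norm at most $1$, with $\int\vf\,d\mu=0$. Put
\[
I(j,l):=\langle\Lp^j1,\psi\cdot\vf\circ T^l\rangle=\langle\Lp^{j+l}(\psi\circ T^j),\vf\rangle .
\]
Since $H(\psi\cdot\vf\circ T^l)\le2$, the first expression and \eqref{eq:gap} give $|I(j,l)-I(i,l)|\le C\theta^i$ for $j\ge i$. Since $\|\psi\circ T^i\|\le Ce^{Ci}$, the second expression gives $|I(i,l)|\le Ce^{Ci}\theta^l$. Take $i=\min\{j,\lfloor c_2l\rfloor\}$ with $c_2>0$ small. We obtain $\theta_1<1$ such that
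\[
|I(j,l)|\le C\theta_1^l\qquad\text{for all }j,l\ge0 .
\]
Letting $j\to\infty$ proves b) for $\Co^1$ functions. The H\"older case follows by mollifying at a scale $e^{-c_3l}$, with $c_3>0$ small.

With $\psi=\vf$ real, the same bound gives $\int(\sum_{j<n}\vf\circ T^j)^2dm\le Cn$. By the Borel-Cantelli lemma, $\frac1n\sum_{j<n}\vf\circ T^j\to0$ almost everywhere along the squares. Since $\vf$ is bounded, this holds along all $n$. Applying it to a countable dense set of functions proves a).
\end{proof}

\subsection{Proofs: Sharpness of the threshold}

The idea is to insert Bowen's construction only along a very thin Cantor set of unstable leaves, and to smooth it elsewhere.

\begin{proof}[\bf Proof of Theorem \ref{thm:sharp}]
\emph{Step 1: the linear map.}
Take a hyperbolic automorphism of $\To^d$ with one expanding direction, for instance the companion matrix of $t^d-t^{d-1}-\dots-1$. Use linear coordinates $(u,z)\in E^u\times E^s=\R\times\R^{d-1}$, scaled so that the box $[-1,5]\times B(0,1)$ embeds in the torus.

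The linear flow along $E^u$ is recurrent. So there are four lattice points $(t_i,z^i)$ with $|z^i|\le\frac14$, $t_1\ge10$ and $t_{i+1}\ge t_i+10$. Let $\mathbb A(u,z)=(\Gamma u,Sz)$ be a high even power of the automorphism, so that $\Gamma>0$ is large and $|S|\le\frac12$ is small.

Let $Z\subset B(0,\frac12)$ be the attractor of the four contractions $z\mapsto Sz-z^i$. It is covered by $4^k$ balls of radius $|S|^k$, so its upper box dimension is at most $\log4/\log|S|^{-1}$. We take the power so high that this is less than $d-1-sp$. Then
\begin{equation}\label{eq:Z}
\int_{B(0,1)}\dist(z,Z)^{-sp}\,dz<\infty .
\end{equation}

\emph{Step 2: Bowen's map \cite{Bo}.}
Let $a_k:=(k+2)^{-2}$. Starting from $[0,1]$, remove from the middle of each of the $2^k$ intervals of generation $k\ge0$ an open gap of length $2^{-k}a_k$. This leaves a Cantor set $Y$ of positive measure, with halves $Y^1$ and $Y^2$.

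On the convex hull of each half, define an increasing map $g$ onto $[0,1]$ as follows. Put $g'=2$ on $Y$. Map each gap of generation $k\ge1$ onto the corresponding gap of generation $k-1$. The mean slope required there is $2a_{k-1}/a_k$, which decreases to $2$. So we can arrange that $g'\ge2$ is continuous. Then $g(Y^i)=Y$.

For $\Gamma$ large there is $F\in\Co^1(\R)$ with $F'\ge2$ such that:
\begin{itemize}
\item $F(u)=\Gamma u$ outside $(-\frac12,\frac92)$;
\item $F=t_i+g$ on $Y^i$, for $i=1,2$;
\item $F=t_{i+2}+3+g(\cdot-3)$ on $3+Y^i$, for $i=1,2$.
\end{itemize}
Indeed, use these formulas on the convex hulls. On each remaining interval the required mean slope exceeds $2$.
\smallskip

\emph{Step 3: the diffeomorphism.}
Let $G(u):=F(u)-\Gamma u$. Put $G_2:=0$, and for $k\ge3$ let $G_k$ be the mollification of $G$ with an even kernel at scale $2^{-k}$. Then $G_k\to G$ in $\Co^1$, and
\[
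\Gamma+G_k'\ge2,\qquad |G_k-G|_\infty=o(2^{-k}),\qquad |G_k''|_\infty\le C2^k .
\]
Choose smooth functions $0\le\phi_k\le1$ that equal $1$ where $\dist(z,Z)\le2^{-k}$ and vanish where $\dist(z,Z)\ge2^{1-k}$, with $|D^l\phi_k|\le C2^{lk}$ for $l=1,2$. Define
\[
\Phi(u,z):=\sum_{k\ge3}\phi_k(z)(G_k-G_{k-1})(u).
\]
For $z\in Z$ this equals $G(u)$. Where $2^{-k-1}<\dist(z,Z)\le2^{-k}$, $k\ge2$, it equals $(1-\phi_{k+1})G_k+\phi_{k+1}G_{k+1}$. By the bounds above, the series converges in $\Co^1$, and $\Phi$ is supported inside the box. Moreover,
\[
\Gamma+\partial_u\Phi\ge2,\qquad|\Phi(u,z)-G(u)|\le C\dist(z,Z),\qquad|D^2\Phi|\le\frac C{\dist(z,Z)} .
\]

Let $T(u,z):=(\Gamma u+\Phi(u,z),Sz)$ on the box, and $T:=\mathbb A$ elsewhere. This is $\mathbb A$ composed with a diffeomorphism supported in the box. Its derivative preserves $E^u$ and expands it by at least $2$, and it acts on the quotient by the contraction $S$. Hence $T$ is Anosov, with $d_s=d-1$. For small $h$, at points $x=(u,z)$ of the box,
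\[
|DT(x+h)-DT(x)|\le C\min\Big\{1,\frac{|h|}{\dist(z,Z)}\Big\}\le\frac{C|h|^s}{\dist(z,Z)^s}.
\]
Outside the box the left hand side vanishes. So \eqref{eq:R} follows from \eqref{eq:Z}.
\smallskip

\emph{Step 4: trapped orbits.}
Let $Y_r$ be the closed $r$-neighbourhood of $Y$, and let $r_j:=2^{-j}r$ with $r$ small. Fix $z_0$ with $\dist(z_0,Z)\le r$, and let $u_0\in Y$. As long as $u_j\in Y_{r_j}$, the point $u_j$ is close to exactly one half $Y^i$. The next point of the orbit then has the coordinates
\[
u_{j+1}=\Gamma u_j+\Phi(u_j,z_j)-t_i,\qquad z_{j+1}=Sz_j-z^i .
\]
By induction $\dist(z_j,Z)\le r_j$. Since $F(Y^i)=t_i+Y$, it follows that $u_{j+1}\in Y_{Cr_j}$.

The points $z_j$ depend only on $z_0$ and on the itinerary. For each of the $2^{j+1}$ itineraries, $u_0\mapsto u_{j+1}$ is the restriction of a diffeomorphism of $\R$ with derivative at least $2^{j+1}$. So the set of $u_0$ that first violate the condition at step $j+1$ has length at most $|Y_{Cr_j}\setminus Y_{r_{j+1}}|$.

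These sets lie in $Y_{Cr}\setminus Y$, and each point belongs to boundedly many of them. The total loss is therefore at most $C'|Y_{Cr}\setminus Y|$, which is less than $|Y|/2$ for small $r$. By Fubini's theorem, the points whose forward orbit stays in $Y_r\times B(0,1)$ form a set of positive volume. The same argument applies to $(3+Y_r)\times B(0,1)$, and these two compact sets are disjoint.
\end{proof}

\appendix
\section{On linear hyperbolic boundary value problems}

Let $y_0,\dots,y_N\in\To^d$, and let $M_0,\dots,M_{N-1}$ be $d\times d$ matrices. Let $B^\pm:\R^d\to V^\pm$ be linear maps into subspaces of $\R^d$ with $\dim V^-=d_s$ and $\dim V^+=d_u$. We call these data \emph{admissible} if all the quantities
\[
|y_{j+1}-Ty_j|,\quad|M_j-DT(y_j)|,\quad|B^--\Pi^s(y_0)|,\quad|B^+-\Pi^u(y_N)|
\]
are at most $\delta_0$. Define $\Sy:(\R^d)^{N+1}\to V^-\times(\R^d)^N\times V^+$ by
\[
\Sy(w_0,\dots,w_N)=(a^-,(b_j),a^+):=\big(B^-w_0,\ (w_{j+1}-M_jw_j)_{j<N},\ B^+w_N\big).
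\]
Let $\Delta:=|\det\Sy|$, with respect to Euclidean volumes. The change of variables from $(w_j)$ to $(w_0,(b_j))$ is unimodular. So $\Delta$ is also the absolute value of the determinant of $w\mapsto(B^-w,\ B^+M_{N-1}\cdots M_0w)$.

The first lemma is the standard robustness of exponential dichotomies \cite{Co}.

\begin{alem}\label{lem:lin}
If $\delta_0$ is small, then for admissible data $\Sy$ is invertible, and
\[
|w_j|\le CW_j,\qquad W_j:=\lambda^j|a^-|+\lambda^{N-j}|a^+|+\sum_{i<N}\lambda^{|i-j|}|b_i| ,
\]
with $C$ independent of $N$.
\end{alem}

\begin{proof}
The system is square, so it suffices to prove the estimate. Fix $\lambda_1\in(\lambda_0,\lambda)$. Choose a continuous adapted norm in which the one-step rates of contraction of $DT|_{E^s}$ and $DT^{-1}|_{E^u}$ are less than $\lambda_1$. Let $w_j^s$ and $w_j^u$ be the components of $w_j$ at $y_j$. In this norm,
\begin{align*}
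|w_{j+1}^s|&\le\lambda_1|w_j^s|+\tau|w_j|+C|b_j|,&|w_0^s|&\le C|a^-|+\tau|w_0|,\\
|w_j^u|&\le\lambda_1|w_{j+1}^u|+\tau|w_j|+C|b_j|,&|w_N^u|&\le C|a^+|+\tau|w_N|,
\end{align*}
where $\tau\to0$ as $\delta_0\to0$, by uniform continuity. Iteration gives
\[
|w_j|\le CW_j+C\tau\sum_i\lambda_1^{|i-j|}|w_i| .
\]
For $t>0$, put $\Xi:=\max_j|w_j|/(W_j+t)$. Since $W_i\le\lambda^{-|i-j|}W_j$ and $\lambda_1<\lambda$, we get $\Xi\le C+C\tau\Xi$. So $\Xi\le2C$ for small $\tau$, and we let $t\to0$.
\end{proof}

\begin{alem}\label{lem:det}
Consider two admissible systems with the same $y_j$ and $V^\pm$, and mark the second with a tilde.
\begin{enumerate}[a)]
\item $\displaystyle|\log(\Delta/\tilde\Delta)|\le C\Big(|B^--\tilde B^-|+|B^+-\tilde B^+|+\sum_{j<N}|M_j-\tilde M_j|\Big)$.
\item Suppose that $B^+=\tilde B^+$. Extend both systems admissibly by one step, with a common point $y_{N+1}$, matrices $M_N$ and $\tilde M_N$, and a common new right boundary map. Let $\Delta_1$ and $\tilde\Delta_1$ be the new determinants. Then
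\[
|\log(\Delta_1/\tilde\Delta_1)-\log(\Delta/\tilde\Delta)|\le C\Big(\lambda^N|B^--\tilde B^-|+\sum_{j\le N}\lambda^{N-j}|M_j-\tilde M_j|\Big).
\]
\end{enumerate}
\end{alem}

\begin{proof}
The line segment between the two systems consists of admissible systems. Along it, the derivative of $\log\Delta$ is
\[
\tr(\Sy^{-1}\dot\Sy)=\tr(G^-\dot B^-)+\tr(G^+\dot B^+)-\sum_{j<N}\tr(G_j\dot M_j).
\]
Here $G^-$, $G^+$ and $G_j$ are the blocks $a^-\mapsto w_0$, $a^+\mapsto w_N$ and $b_j\mapsto w_j$ of $\Sy^{-1}$. They are uniformly bounded by Lemma \ref{lem:lin}, which proves a).

For b), solve the short and the long system with the same unit source, placed at $a^-$ or at one $b_j$ with $j<N$. On $[0,N]$ the difference of the two solutions solves the short system with $a^-=0$, all $b_i=0$, and $|a^+|\le C$. By Lemma \ref{lem:lin}, the blocks $G^-$ of the two systems differ by at most $C\lambda^N$, and the blocks $G_j$ by at most $C\lambda^{N-j}$. The one additional block $G_N$ of the long system is bounded. We subtract the two trace formulas and integrate along the segment.
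\end{proof}

\end{document}
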